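\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\vspace{0.12in}\noindent{\bf #1}}

\begin{document}
\begin{center}
{\LARGE\bf Asymptotic Stability of Kinks with Super-Super-Exponential
and Higher Tower Tails}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3in}
\noindent{\bf Abstract}
Khare and Saxena found a logarithmic potential with a super-super-exponential
kink and showed that its continuum is separated from its zero mode. We prove
that this kink is asymptotically stable under the full nonlinear field equation.
Every solution in its sector with energy close enough to the kink mass approaches
the family of boosted kinks on each bounded interval around its centre. No
symmetry or extra localization is assumed. The same holds for explicit kinks whose
tails are exponential towers of any greater height. These tails end at a minimum of
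infinite curvature, which the existing nonlinear theory excludes. We also show that
one of the three Khare--Saxena kinks has a shape mode inside its gap, while the
other two have none.

\section{Introduction}

Kinks with non-exponential tails have received much attention in recent years
\cite{review,BGG}. Logarithmic potentials give tails that fall off much faster than
an exponential. Kumar, Khare and Saxena \cite{KKS} obtained the kink
$\exp(-e^{-x})$ from $V=\frac12(\phi\ln|\phi|)^2$. With one more logarithm, Khare
and Saxena \cite{KS} obtained the super-super-exponential kink $\exp(-e^{e^{-x}})$
and two companions. Their stability analysis is linear: the zero mode is nodeless
and the continuum starts at $\omega^2=1$.

For such kinks a linear analysis does not determine the actual motion. The tail ends
at a minimum where $V''=\infty$, so the force $V'$ is not even Lipschitz. A very
small perturbation can exceed the tail a short distance from the core, and there
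the linearization fails. The nonlinear theory, from the orbital stability theorem
of Henry, Perez and Wreszinski \cite{HPW} to the asymptotic stability theorems of
Kowalczyk, Martel, Mu\~noz and Van Den Bosch \cite{KMMV} and of Chen, Li and Yang
\cite{CLY}, assumes finite curvature. Minima of infinite curvature have been studied
numerically in other models \cite{HP}, but we know of no asymptotic stability
theorem for a kink ending at one.

Here we prove such a theorem. It covers the first two kinks of \cite{KS} and kinks
with tower tails of every greater height. The main new step treats $x$ as the
evolution variable. We show that a perturbation which grows into the tail at the
maximal linear rate keeps growing after it has overtaken the tail, until it is too
large for the available energy.

Section 2 introduces the models and their kinks, and Sec. 3 looks for modes inside
the gap. In Sec. 4 we state the theorem and prove global existence and orbital
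stability. Sections 5 and 6 treat the two tails, and Sec. 7 completes the proof.
We compare with smooth field theories in Sec. 8 and list open problems in Sec. 9.

\section{Model and Its Kink Solutions}

Put $\ell_0=\phi$ and $\ell_{k+1}=\ln|\ell_k|$. For $n\ge1$ consider
\begin{equation}\label{model}
\phi_{tt}-\phi_{xx}+f(\phi)=0,\qquad f=V',\qquad
V=\tfrac12F_n^2,\qquad F_n=\ell_0\ell_1\cdots\ell_n .
\end{equation}
The cases $n=1,2$ are the models of \cite{KKS} and \cite{KS}. The function $\ell_k$
has $2^k$ zeros, all simple. The potential extends to a $C^1$ function with
$2^{n+1}-1$ degenerate minima, at the zeros of $\ell_0,\dots,\ell_n$.

\subsection{Explicit Kinks}

Since $d\ell_{n+1}/d\phi=1/F_n$, the self-dual equation $\phi_x=\pm F_n$ gives
$\ell_{n+1}=\pm x+{\rm const}$. Up to translation and reflection of $x$,
\begin{equation}\label{kinks}
\phi=\sigma_0\exp\bigl(\sigma_1\exp(\cdots\sigma_{n-1}\exp(\sigma_ne^{-x})\cdots)\bigr),
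\qquad\sigma_j=\pm1 .
\end{equation}
We discard the two unbounded solutions with $\sigma_1=\dots=\sigma_n=1$. The other
$2^{n+1}-2$ join adjacent minima, and we call all of them kinks. As $x\to\infty$
each tends exponentially to a zero of $\ell_n$, where $F_n'=1$.

Let $E_0(r)=r$ and $E_{j+1}=e^{E_j}$. If $k+1$ is the last index with
$\sigma_{k+1}=-1$, then $|\ell_k|=\exp[-E_{n-k}(-x)]$ along the kink. As
$x\to-\infty$ it therefore tends to a zero of $\ell_k$, and its tail is a tower of
$n-k+1$ exponentials. The highest tower belongs to
\begin{equation}\label{Hn}
H_n(x)=\exp[-E_n(-x)] .
\end{equation}
The super-super-exponential kink is $H_2$.

\subsection{Behaviour Near the Two Minima}

Fix one kink and call it $H$. After $\phi\to\pm(\phi-{\rm const})$ it increases from
$0$ to some $b>0$ and solves $H'=F(H)$, where $F=\pm F_n$. The function $F$ is
smooth near $(0,b]$ and $F'(b)=-1$. Thus $H-b$ and its derivatives are $O(e^{-x})$
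as $x\to\infty$.

Near $0$ write $\lambda=\ln(1/|\phi|)$ and
$m(\lambda)=\lambda\,\ln\lambda\,\ln\ln\lambda\cdots$, with $n-k$ factors. For large
$\lambda$,
\begin{equation}\label{m}
m\ge\lambda,\qquad 1\le\frac{\lambda m'}{m}\le\frac32,\qquad
\int^\infty\frac{d\lambda}{m}=\infty .
\end{equation}
The product $\ell_0\cdots\ell_k=\pm\ell_k/\ell_k'$ is smooth and equals
$\pm\phi+O(\phi^2)$, while $\ell_{k+1}+\lambda$ is smooth. Hence $F/\phi$ and $F'$
both equal $m\,[1+O(1/\lambda)]$, and $\phi F''$ and $\phi^2F'''$ are
$O(m/\lambda)$. For $f=FF'$ this gives
\begin{equation}\label{fprime}
f'(\phi)=m^2[1+O(1/\lambda)],\qquad f''(\phi)=O(m^2/|\phi|).
\end{equation}
In particular $f$ is increasing near $0$. The majorant $m^2(1+C/\lambda)$ of $f'$
decreases with $|\phi|$, so among intervals of given length its integral is largest
on the one centred at $0$. For $\phi_1,\phi_2$ near $0$ we obtain
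\begin{equation}\label{modulus}
|\phi_1-\phi_2|=e^{-\lambda}\quad\Longrightarrow\quad
|f(\phi_1)-f(\phi_2)|\le e^{-\lambda}m(\lambda)^2(1+C/\lambda).
\end{equation}
From Sec. 4 on we translate $H$ so that these estimates, with $F',f'>0$, apply for
$0<\phi\le2H(3)$.

\section{Linear Stability of the Kink Solutions}

The stability equation is
\begin{equation}\label{stab}
-\psi''+V_K\psi=\omega^2\psi,\qquad V_K=f'(H).
\end{equation}
Here $V_K(-\infty)=\infty$ and $V_K=1+O(e^{-x})$ at $+\infty$. The continuum begins
at $\omega^2=1$ and the zero mode is $H'$. We need the absence of shape modes and of
a threshold resonance:
\begin{center}
(S)\quad Eq. \eqref{stab} has no nonzero bounded solution with $0<\omega^2\le1$.
\end{center}

\head{Criterion.} {\it Regard $H$ as a function of $r=e^{-x}$ and let
$Q(r)=\frac{d^2}{dr^2}\ln|dH/dr|$. If $Q<0$ for all $r>0$, then {\rm(S)} holds. If
$Q>0$ for all $r>0$, there is a shape mode.}

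\head{Proof.} We use the supersymmetric factorization \cite{CKS}. Let $\mu=H''/H'$,
$g=1+\mu$, $\mathcal A=\partial_x-\mu$ and $\mathcal B=\partial_x-g$. The operator in
\eqref{stab} is $\mathcal A^\dagger\mathcal A$. Since $|dH/dr|=e^xH'$, we have
$g=-r\frac{d}{dr}\ln|dH/dr|$ and $g'+g=r^2Q$. Therefore
\begin{equation}\label{partner}
\mathcal A\mathcal A^\dagger=-\partial_x^2+\mu^2-\mu'
=1+\mathcal B^\dagger\mathcal B-2r^2Q .
\end{equation}

Let $Q<0$ and let $\psi$ be a bounded solution with $0<\omega^2\le1$. Near $-\infty$
we have $\mu'=o(\mu^2)$, so $\sqrt{H'}$ is a supersolution and $|\psi|\le C\sqrt{H'}$.
By the equation, $\psi,\psi',\psi''$ then vanish there faster than any power of
$1/\mu$. At $+\infty$ the function $\mathcal A\psi$ is bounded, while its derivative
and $g$ tend to zero. We may thus pair \eqref{partner} with $\mathcal A\psi$ without
boundary terms:
\[
\int|\mathcal B\mathcal A\psi|^2+\int(1-\omega^2-2r^2Q)|\mathcal A\psi|^2=0 .
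\]
Hence $\mathcal A\psi=0$, and so $\psi=0$.

Let $Q>0$. The function $e^xH'$ is annihilated by $\mathcal B$ and has a finite limit
at $+\infty$. Cutting it off over $R\le x\le2R$ costs $O(1/R)$ in the form of
$\mathcal B^\dagger\mathcal B$. By \eqref{partner}, $\mathcal A\mathcal A^\dagger$ has
spectrum below $1$. It has no zero mode, because $1/H'\notin L^2$, and its nonzero
spectrum is that of $\mathcal A^\dagger\mathcal A$. So \eqref{stab} has an eigenvalue
in $(0,1)$. \hfill$\square$

\head{The three kinks for $n=2$.} Up to reflection, kinks I, II and III of \cite{KS}
are $\exp(-e^r)$, $\exp(-e^{-r})$ and $\exp(e^{-r})$. They have $Q=-e^r$, $-e^{-r}$
and $e^{-r}$. Thus kinks I and II satisfy (S), whereas kink III has a shape mode.

\head{The kinks $H_n$.} Here $Q=-E_{n-1}''+E_{n-2}''+\dots+E_0''$. For $r>0$ we have
$E_0''=0$, $E_1''>0$, and $E_j''\ge E_jE_{j-1}''\ge eE_{j-1}''$ when $j\ge2$. Since
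$e^{-1}+e^{-2}+\dots<1$, we get $Q<0$. Thus $H_n$ satisfies (S) for every $n\ge2$.

\section{Nonlinear Stability of the Kink Solutions}

By a solution we mean a continuous solution of the d'Alembert integral form of
\eqref{model}. Let $\mathcal E=\int(\frac12\phi_t^2+\frac12\phi_x^2+V)\,dx$, and let
$M_K=\int_0^bF\,d\phi$ be the kink mass. For a field with limits $0$ and $b$ at
$x=-\infty$ and $+\infty$, the Bogomolny identity reads
\begin{equation}\label{delta}
\delta^2:=2(\mathcal E-M_K)=\int\bigl[\phi_t^2+(\phi_x-F(\phi))^2\bigr]dx .
\end{equation}

\head{Theorem.} {\it Let $H$ be any of the kinks \eqref{kinks}, normalized as in
Sec. 2.2. There are $\delta_0,C>0$ such that the following holds for all finite
energy data with limits $0$ and $b$.

{\rm(i)} There is a unique solution for all $t$. Its energy and its limits are
conserved.

{\rm(ii)} If $\delta\le\delta_0$, there is a $C^2$ function $X(t)$, with $v=\dot X$,
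such that for all $t$
\[
|v|+\|\phi-H(\cdot-X)\|_{L^\infty}+\|\phi-H(\cdot-X)\|_{L^2}\le C\delta .
\]

{\rm(iii)} Suppose also that {\rm(S)} holds. Put $z=x-X(t)$,
$\gamma=(1-v^2)^{-1/2}$ and $K_v(z)=H(\gamma z+a(v))$, with the shift $a(v)=O(v^2)$
defined in \eqref{centre}. For every $R>0$ the quantity
\[
\Delta_R(t)=\int_{|z|\le R}\bigl[(\phi-K_v)^2+(\phi_x-K_v')^2+(\phi_t+vK_v')^2\bigr]dz
\]
is integrable over $t\in\mathbb R$ and tends to $0$ as $t\to\pm\infty$. Moreover
$\dot v\to0$ and $\int\dot v^2dt\le C\delta^2$.

In particular, {\rm(iii)} holds for kinks I and II of \cite{KS} and for every $H_n$
with $n\ge2$.}

\vspace{0.1in}
Below, $C$ does not depend on the solution or on the parameters $L,\beta,\epsilon,T$,
unless they appear as subscripts.

\subsection{Existence and Uniqueness}

We use a second order form of Osgood's argument \cite{Osgood}; the milder
nonlinearity $\phi\ln|\phi|$ was treated in \cite{CH}. By \eqref{modulus}, on bounded
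sets $f$ has the modulus of continuity $\varpi(d)=Cd\,m(\ln(1/d))^2$ for small $d$,
where $m$ is taken with $n$ factors. Let $d(t)$ be the largest difference of two
solutions with the same data on the time $t$ slice of a backward light cone. While
$d$ is small,
\[
d(t)\le Y(t):=\int_0^t(t-t')\varpi(d(t'))\,dt' .
\]
Thus $Y''\le\varpi(Y)$, so $Y'^2\le2Y\varpi(Y)$ and $Y'\le CYm(\ln(1/Y))$. The
divergent integral in \eqref{m} forces $Y=0$.

The energy in any interval bounds the variation there of $\int^\phi|F|$. This
confines $\phi$ to a compact range, outside which we may modify $F$ to make $f$
bounded. Schauder's theorem then solves the integral equation on every light cone,
and uniqueness patches these solutions together.

The solution is a sum of two free $H^1_{\rm loc}$ waves and a $C^1$ function. This
justifies, by mollification, the local conservation laws and the multiplier
identities used below, with either $t$ or $x$ as evolution variable. The energy
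inequality on light cones, used in both time directions, shows that $\mathcal E$ is
constant, so the modification of $F$ is never felt. The limits at $\pm\infty$ are
zeros of $V$, and they are constant because $\phi$ is continuous in $t$ uniformly in
$x$. This proves (i).

\subsection{Orbital Stability}

Fix $t$, choose $X_0$ with $\phi(t,X_0)=H(0)$, and put $u_0(z)=\phi(t,X_0+z)-H(z)$.
By \eqref{delta},
\begin{equation}\label{u0}
u_0'=F(H+u_0)-F(H)+w,\qquad\|w\|_{L^2}\le\delta .
\end{equation}
On a fixed interval $|z|\le L_0$, Gronwall's inequality gives $|u_0|\le C\delta$. The
energy in this interval is at least $\int F\,d\phi$ between its end values. The energy
outside it is therefore as small as we wish if $L_0$ is large and $\delta$ is small.
Then $\phi$ stays near $0$, where $F'\ge1$, for $z\le-L_0$, and near $b$, where
$F'\le-\frac12$, for $z\ge L_0$. In both regions \eqref{u0} gives
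$d(u_0^2)/d|z|\le-\frac12u_0^2+2w^2$. Hence
$\|u_0\|_{L^\infty}+\|u_0\|_{L^2}\le C\delta$.

Fix a smooth $\chi\ge0$, $\chi\not\equiv0$, supported in $(0,1)$, and write
$\langle\cdot,\cdot\rangle$ for the scalar product in $z$. Define $X(t)$ and $a(v)$ by
\begin{equation}\label{centre}
\langle\phi(t,X+\cdot),\chi\rangle=\langle H,\chi\rangle=\langle K_v,\chi\rangle .
\end{equation}
Since $H$ is strictly increasing, the implicit function theorem gives a unique
$X=X_0+O(\delta)$ and a smooth even $a(v)=O(v^2)$. Differentiation gives
$v=\langle\phi_t,\chi\rangle/\langle\phi,\chi'\rangle=O(\delta)$, which is $C^1$ in
$t$ by \eqref{model}. This proves (ii).

\subsection{Equation for the Perturbation}

Put $K=K_{v(t)}(z)$ and $u=\phi-K$, so that $\langle u,\chi\rangle=0$. Write
\[
[u]^2=u^2+u_t^2+u_x^2,\qquad\nu(t)^2=\int_0^1(u^2+u_t^2)\,dz ,
\]
with $u_t$ taken at fixed $x$. Differentiating \eqref{centre} twice gives
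\[
\dot v\,\langle\phi,\chi'\rangle=(1+v^2)\langle\phi,\chi''\rangle
-\langle f(\phi),\chi\rangle-2v\langle\phi_t,\chi'\rangle .
\]
This can be differentiated once more, using \eqref{model} and moving all
$x$-derivatives onto $\chi$. Thus $\dot v$ and $\ddot v$ are Lipschitz functions of
$(\phi,\phi_t)$ in the $L^2(0,1)$ norm, on our range of fields. Both vanish at
$(K_v,-vK_v')$, since an exact boosted kink moves uniformly. As
$\phi_t+vK_v'=u_t+\dot v\,\partial_vK_v$ and $\partial_vK_v=O(\delta)$, we obtain
\begin{equation}\label{vdot}
|\dot v|\le C\|u\|_{L^2(0,1)}+C\delta\nu,\qquad|\ddot v|\le C\nu .
\end{equation}
Substitution in \eqref{model} gives
\begin{gather}
u_{tt}-u_{xx}+N=S,\qquad N=f(K+u)-f(K),\label{ueq}\\
S=\dot vK_v'+2v\dot v\,\partial_vK_v'-\ddot v\,\partial_vK_v-\dot v^2\partial_v^2K_v
=\dot vH'(z)+O(\delta\nu e^{-|z|/2}).\nonumber
\end{gather}
Finally, by Sec. 4.2 and \eqref{u0}, if $\delta$ is small depending on $L\ge0$, then
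\begin{equation}\label{orb}
\sup|u|\le C\delta,\qquad\int_{z\ge-L}[u]^2dz\le C_L\delta^2 .
\end{equation}

\section{Perturbations of the Tower Tail}

Let $y$ denote distance into the tower tail. Put $h(y)=H(-y)$ and
$\lambda_h=\ln(1/h)$, so that $\lambda_h'\sim m(\lambda_h)$. Let $G$ solve
$G''=f'(h)G$ with $G(-2)=G'(-2)=1$. Then $\rho=G'/G>0$ for $y\ge-2$. As $F(h)$ solves
the same equation, $G=F(h)[c_1+c_2\int^yF(h)^{-2}]$ with $c_2>0$. By l'H\^opital's
rule the integral is asymptotic to $1/[2F'(h)F(h)^2]$. Therefore, as $y\to\infty$,
\begin{equation}\label{G}
G\sim\frac{c_2}{2h\,m(\lambda_h)^2},\qquad\rho\sim m(\lambda_h),\qquad
\int_{-2}^\infty\frac{dy}{\rho}<\infty .
\end{equation}
We measure the perturbation in the core around the time $t_0$ by
\[
\eta(t_0)^2=\int e^{-|t-t_0|}\int_0^3[u]^2\,dz\,dt\le C\delta^2 .
\]
A generic linear perturbation of this size grows into the tail like $\eta G$. The
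next lemma says that the actual one does not.

\head{Lemma 1.} {\it There are numbers $\epsilon_L$, tending to $0$ as $L\to\infty$,
such that the following holds for all $L\ge1$ and all $t_0$.

{\rm(a)} If $\eta(t_0)$ is small depending on $L$, then
$\sup u^2+\iint[u]^2\le C_L\eta(t_0)^2$ on the set $|t-t_0|\le1$, $-L\le z\le0$.

{\rm(b)} If $\delta$ is small depending on $L$, then
$|u(t_0,X(t_0)-L)|\le\epsilon_LG(L)\eta(t_0)$.}

\vspace{0.1in}
The proof takes the rest of this section. We may take $t_0=X(t_0)=0$. Write
$\eta=\eta(0)$; if this vanishes, use an arbitrarily small positive $\eta$ instead.
Put $\Lambda=\ln(1/\eta)$ and $T_*=(\ln\Lambda)^2$.

\subsection{Rest Frame}

Let $v_0=v(0)$ and use the Lorentz coordinates $s=\gamma_0(t-v_0x)$ and
$y=-\gamma_0(x-v_0t)-a(v_0)$. Then $h(y)=K_{v_0}(x-v_0t)$, and $p=\phi-h$ satisfies
\begin{equation}\label{peq}
p_{yy}-p_{ss}=f(h+p)-f(h).
\end{equation}
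By \eqref{vdot} and the Cauchy--Schwarz inequality,
$|v-v_0|+|X-v_0t|\le C\eta e^{|t|/2}$, which is small for $|t|\le3T_*$. For these
times and bounded $z$, the difference $p-u=K-h$ is $O(\eta e^{|t|/2})$ and its first
derivatives are $O(\eta e^{|t|/2}+\nu)$. The strip $-2\le y\le-1$, $|s|\le T_*$ lies
in $0\le z\le3$, and $e^{-2|s|}\le Ce^{-3|t|/2}$ on it. Averaging over the strip, we
find $y_0\in[-2,-1]$ with
\begin{equation}\label{line}
\int_{|s|\le T_*}e^{-2|s|}(p^2+p_s^2+p_y^2)(s,y_0)\,ds\le C\eta^2 .
\end{equation}

\subsection{Linear Region}

Define $y_*$ by $\eta G(y_*)/h(y_*)=\exp(-\Lambda^{1/8})$. The ratio $G/h$ is
increasing, and \eqref{G} and \eqref{m} give
\begin{equation}\label{ystar}
\lambda_h(y_*)=\tfrac12\Lambda+O(\Lambda^{1/8}),\qquad y_*\le C\ln\Lambda,\qquad
y_*\to\infty\ \text{ as }\eta\to0 .
\end{equation}
The function $q=p/(\eta G)$ obeys
\[
q_{yy}+2\rho q_y-q_{ss}=j,\qquad j=\frac{f(h+p)-f(h)-f'(h)p}{\eta G}.
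\]
For $y_0\le y\le y_*$, let $\|\cdot\|_y$ be the $L^2$ norm with weight $e^{-2|s|}$ on
$|s|\le T_*-(y-y_0)$. Put $I(y)=\|q\|_y^2+\|q_s\|_y^2+\|q_y\|_y^2$. The interval
shrinks at unit speed, so its end points contribute nonpositive terms to $I'$. Hence
\begin{align*}
I'&\le-4\rho\|q_y\|_y^2+\|q_y\|_y\bigl(2\|q\|_y+4\|q_s\|_y+2\|j\|_y\bigr)\\
&\le-\rho\|q_y\|_y^2+C\rho^{-1}\bigl(I+\|j\|_y^2\bigr).
\end{align*}
As long as $I$ is below a fixed constant, $|q|\le Ce^{|s|}\le Ce^{T_*}$. For small
$\eta$ we then have $|p|\le h/2$, and \eqref{fprime} gives
$|j|\le C\Lambda^3\exp(-\Lambda^{1/8})q^2\le|q|$. Since $1/\rho$ is integrable,
\eqref{line}, Gronwall's inequality and continuity show that, up to $y_*$,
\begin{equation}\label{qbound}
I\le C,\qquad|q|\le Ce^{|s|},\qquad\int_{y_0}^{y_*}\rho\|q_y\|_y^2\,dy\le C .
\end{equation}
With the bounds on $p-u$ above, this proves (a).

By the last bound in \eqref{qbound}, the $L^2(|s|\le1)$ norm of
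$q(\cdot,y_*)-q(\cdot,y)$ is at most $C(\int_y^\infty\rho^{-1})^{1/2}$. Its $H^1$ norm
is bounded, so interpolation gives
\begin{equation}\label{close}
\sup_{|s|\le1}|q(s,y_*)-q(s,y)|\le C\Bigl(\int_y^\infty\rho^{-1}\Bigr)^{1/4}.
\end{equation}
In Sec. 5.3 we prove that, for each $\epsilon>0$ and for $\delta$ small depending on
$\epsilon$,
\begin{equation}\label{claim}
\sup_{|s|\le1}|q(s,y_*)|\le\epsilon .
\end{equation}
Take $\epsilon=(\int_{L-1}^\infty\rho^{-1})^{1/4}$. At $(t,x)=(0,-L)$ we have $u=p$,
and for small $\delta$ also $|s|\le1$, $L-1\le y\le y_*$ and $G(y)\le2G(L)$. Thus
\eqref{close} and \eqref{claim} give (b) with $\epsilon_L=C\epsilon$.

\subsection{Nonlinear Region}

We use the positivity of the d'Alembert kernel, as in the classical hyperbolic
maximum principles \cite{PW}. Suppose \eqref{claim} fails. After a shift of $s$ by at
most $1$, we have $\sigma q(0,y_*)>\epsilon$ with $\sigma=\pm1$. By \eqref{qbound}
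there is $\tau\in(0,\frac12]$, depending only on $\epsilon$, such that
$\sigma q(s,y_*)\ge\epsilon/2$ for $|s|\le2\tau$. By \eqref{peq}, $P=\sigma p$ solves
\[
P_{yy}-P_{ss}=\Gamma(P):=\sigma[f(h+\sigma P)-f(h)] .
\]

For $y\ge y_*$ define $\lambda(y)$ by
\[
e^{-\lambda(y_*)}=\tfrac18\epsilon\eta G(y_*),\qquad
\lambda'=-\kappa,\qquad\kappa=m(\lambda)(1-\lambda^{-3/4}).
\]
Let $\lambda_0$ be a large constant depending only on $\tau$. For small $\delta$
there is $y_1>y_*$ with $\lambda(y_1)=\lambda_0$. We work in the triangle
$\mathcal T=\{y\ge y_*,\ |s|\le y_1-y\}$. Since $\kappa\ge\lambda/2$, we have
$|s|\le y_1-y\le2\ln\lambda$ in $\mathcal T$. In particular \eqref{qbound} holds on its
base. Also
\begin{equation}\label{lag}
\lambda_h\ge\lambda-2\lambda^{1/8}\quad\text{in }\mathcal T .
\end{equation}
Indeed, at $y_*$ we have $\lambda-\lambda_h=\Lambda^{1/8}+\ln(8/\epsilon)$ and
$\lambda\sim\Lambda/2$. Afterwards the left side increases and the right side decreases.

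Our comparison function is
\begin{gather*}
W=A-B,\qquad A=e^{-\lambda},\qquad B=B_++B_-=Ae^{\Theta},\\
B_\pm=Ae^{\Phi_\pm},\qquad\Phi_\pm=\sqrt\lambda\,(\pm s-\tau)+\lambda^{1/3}.
\end{gather*}
It is positive on a time window whose edges move inward only slowly as $A$ grows. In
$\mathcal T$ we have $|\Phi_\pm|,|\Theta|\le3\sqrt\lambda\ln\lambda\le\lambda/2$. Write
$m=m(\lambda)$ and $\Theta_+=\max(\Theta,0)$.

\head{$W$ is a subsolution.} Since $\kappa$ increases with $\lambda$, we have
$A_{yy}\le\kappa^2A\le m^2(1-\lambda^{-3/4})A$. Next,
\[
\partial_y\ln B_\pm=\kappa\Bigl(1-\frac{\Phi_\pm}{2\lambda}+\frac16\lambda^{-2/3}\Bigr),
\qquad\partial_y^2\ln B_\pm=O(m^2/\lambda),
\]
and $\partial_s^2B_\pm=\lambda B_\pm\le m^2B_\pm/\lambda$. Using $\Phi_\pm\le\Theta_+$
and $\lambda^{-3/4}\ll\lambda^{-2/3}$, we find
\begin{equation}\label{boxW}
W_{yy}-W_{ss}\le m^2\Bigl[(1-\lambda^{-3/4})A
-\Bigl(1-\frac{\Theta_+}{\lambda}+\frac14\lambda^{-2/3}\Bigr)B\Bigr].
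\end{equation}
On the other hand,
\begin{equation}\label{GammaW}
\Gamma(W)\ge m^2\Bigl[(1-\lambda^{-3/4})A
-\Bigl(1-\frac{\Theta_+}{\lambda}+\frac C\lambda\Bigr)B\Bigr].
\end{equation}
We check this in three cases, writing $|W|=Ae^\theta$ when $W<0$.
\begin{itemize}
\item Let $W\ge0$, so that $\Theta_+=0$. By \eqref{lag}, all values between $h$ and
$h+\sigma W$ have modulus at most $\exp(-\lambda+3\lambda^{1/8})$. There
$f'\ge m^2(1-C\lambda^{-7/8})$ by \eqref{m} and \eqref{fprime}. Hence
$\Gamma(W)\ge m^2(1-\lambda^{-3/4})W$.
\item Let $-A\le W<0$, so that $\theta\le0$ and $A<B\le2A$. By \eqref{modulus} and
\eqref{m},
\[
|\Gamma(W)|\le m^2Ae^\theta(1+|\theta|/\lambda)^3(1+C/\lambda)\le m^2(B-A+CA/\lambda).
\]
\item Let $W<-A$, so that $0<\theta\le\Theta\le\theta+\ln2$. By \eqref{m},
$m(\lambda-\theta)\le m\,(1-\theta/\lambda)$. Thus \eqref{modulus} gives
$|\Gamma(W)|\le m^2(B-A)(1-\Theta/\lambda+C/\lambda)$, and we use $A\Theta\le B$.
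\end{itemize}
For large $\lambda_0$, Eqs. \eqref{boxW} and \eqref{GammaW} give
$W_{yy}-W_{ss}\le\Gamma(W)$ in $\mathcal T$.

\head{Comparison on the base.} At $y=y_*$, as $\delta\to0$, we have
$\lambda\to\infty$, $\rho/\kappa\to1$ and $B_y/(\kappa B)\to1$ uniformly. Also
$P=8A\sigma q/\epsilon$ and $P_y=\rho P+8A\sigma q_y/\epsilon$. For $|s|\le2\tau$ this
gives $P\ge4A$. For $|s|\ge2\tau$ we have $|P|\le C_\epsilon Ae^{|s|}$, which is much
smaller than $B\ge Ae^{\sqrt\lambda|s|/2}$. On the whole base, therefore,
\[
P-W\ge A+\tfrac12B,\qquad(P-W)_y\ge\kappa A-C_\epsilon A|q_y| .
\]
Consider the free wave with the Cauchy data of $P-W$ on the base. By d'Alembert's
formula and \eqref{qbound}, its value at $(s,y_*+d)\in\mathcal T$ is at least
\[
A+\kappa Ad+\tfrac14B(s')-C_\epsilon A\sqrt d\,e^{s'},\qquad s'=|s|+d,
\]
with $A,B,\kappa$ evaluated at $y_*$. This is positive for small $\delta$. For
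$s'\le1$ use $1+\kappa d\ge2\sqrt{\kappa d}$. For $s'\ge1$ use $\sqrt d\le e^{s'}$ and
$B(s')\ge Ae^{\sqrt\lambda s'/2}$.

\head{Comparison in the triangle.} In $\mathcal T$ we have $z\le-y_*/2$, so part (ii)
of the theorem gives
\begin{equation}\label{Psmall}
|P|\le C\delta+2H(-y_*/2).
\end{equation}
Also $|W|\le e^{-\lambda_0/2}$. Thus $P$ and $W$ lie in the range where $\Gamma$ is
increasing. Suppose $P-W$ has a zero in $\mathcal T$, and take one with least $y$. On
its triangle of dependence,
$(\partial_y^2-\partial_s^2)(P-W)\ge\Gamma(P)-\Gamma(W)\ge0$. By d'Alembert's formula,
$P-W$ at that point is at least the free wave, which is positive. Hence there is no
zero, and $P>W$ in $\mathcal T$. At the apex,
\[
P(0,y_1)>e^{-\lambda_0}\bigl[1-2\exp(\lambda_0^{1/3}-\tau\sqrt{\lambda_0})\bigr]
\ge\tfrac12e^{-\lambda_0}.
\]
This bound is independent of $\delta$, while the right side of \eqref{Psmall} tends to
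zero with $\delta$ by \eqref{ystar}. The contradiction proves \eqref{claim} and
Lemma 1. \hfill$\square$

\section{Perturbations of the Exponential Tail}

On this side $f$ is smooth, and we adapt the large scale virial argument of
\cite{KMM,KMMV}, including its treatment of the nonlinear term. Fix $T>0$. In this
section $\iint$ and the $L^2$ norm $\|\cdot\|$ refer to $|t|\le T$, $z\ge0$. Put
\[
Z=\|e^{-z/8}[u]\|,\qquad\zeta=e^{-\beta z},\qquad0<\beta\le1/32 .
\]

\head{Lemma 2.} {\it If $\delta$ is small depending on $\beta$, then}
\begin{gather}
Z\le C\|e^{-z/8}u\|+C\delta,\label{vir1}\\
\|\zeta^2u_x\|+\beta\|\zeta^2[u]\|\le CZ+C_\beta\delta .\label{vir2}
\end{gather}

\head{Proof.} Let $\Psi=1-e^{-z/4}$ for $z\ge0$ and $\Psi=0$ otherwise. With
$\Pi=V(K+u)-V(K)-f(K)u$, Eq. \eqref{ueq} gives
\begin{align*}
\frac d{dt}\int\Psi u_tu_x={}&-\frac12\int\Psi'(u_t^2+u_x^2+2vu_tu_x)+\int\Psi'\Pi\\
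&+\int\Psi K_x[N-f'(K)u]+\int\Psi Su_x .
\end{align*}
For $z\ge0$ both $\Pi$ and $N-f'(K)u$ are $O(u^2)$. Integration in time, with
\eqref{vdot} and \eqref{orb}, gives \eqref{vir1}.

Now put $\mathcal N=\|\zeta^2[u]\|\ge Z$, and call a term {\it small} if it is bounded
by $C_\beta(\delta^2+\delta\mathcal N^2)$. Let $\tilde u=\vartheta(z)u$, where
$\vartheta$ is smooth, vanishes for $z\le0$ and equals $1$ for $z\ge1$. Then
\begin{equation}\label{tilde}
\tilde u_{tt}-\tilde u_{xx}+\tilde u+\tilde N=\tilde S,\qquad
|\tilde S|\le Ce^{-z/2}([u]+\nu),
\end{equation}
where $\tilde N=f(b+\tilde u)-\tilde u=O(\tilde u^2)$. The momentum identity for
\eqref{tilde} gives
\begin{equation}\label{mom}
\Bigl|\iint\tilde S\tilde u_x\Bigr|\le C\delta^2 .
\end{equation}
With $U=\zeta\tilde u$ and $D=\partial_x+v\partial_t$, Eq. \eqref{tilde} becomes
\begin{equation}\label{Ueq}
U_{tt}-U_{xx}+(1-\beta^2\gamma^{-2})U-\beta\dot vU-2\beta DU=\zeta(\tilde S-\tilde N).
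\end{equation}

Suppose that $\Xi$ vanishes for $z\le0$, that $|\Xi|\le C\zeta^2[u]^2$, and that $c$
is smooth. Then $\iint c(v)\Xi_x=0$ and $\iint c(v)\Xi_t$ is small. Indeed, the
boundary terms are $O(\delta^2)$, and $\iint|\dot v|\zeta^2[u]^2\le C\delta\mathcal N^2$
by \eqref{vdot}, \eqref{orb} and the Cauchy--Schwarz inequality.

Multiply \eqref{Ueq} by $DU$ and integrate. The first three terms give expressions of
the type just described, and the fourth is small by the last inequality. Moreover
\begin{equation}\label{DU}
\zeta DU=\zeta^2(\tilde u_x+v\tilde u_t-\beta\gamma^{-2}\tilde u)
\end{equation}
differs from $\tilde u_x$ by at most $C(\beta+\delta)(1+z)[u]$. Using \eqref{mom}, we get
\[
2\beta\|DU\|^2\le C\beta Z^2+C\|\zeta\tilde u^2\|\,\|DU\|+\text{small}.
\]
Next we integrate the identities
\begin{align*}
D(\zeta^{-2}U^4)&=2\beta\gamma^{-2}\zeta^2\tilde u^4+4\zeta\tilde u^3DU,\\
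D(\zeta^2U^2)&=-2\beta\gamma^{-2}\zeta^4\tilde u^2+2\zeta^3\tilde u\,DU .
\end{align*}
Their left sides have small integrals, so
\[
\beta^2\|\zeta\tilde u^2\|^2\le C\delta^2\|DU\|^2+\text{small},\qquad
\beta^2\|\zeta^2\tilde u\|^2\le C\|DU\|^2+\text{small}.
\]
For $\delta\ll\beta^2$ it follows that
$\|DU\|^2+\beta^2\|\zeta^2\tilde u\|^2\le CZ^2+\text{small}$. By \eqref{DU}, the same
bound holds for $\|\zeta^2\tilde u_x\|^2$. Multiplying \eqref{tilde} by
$\zeta^4\tilde u$ gives
\[
\|\zeta^2\tilde u_t\|^2\le C\bigl(\|\zeta^2\tilde u_x\|^2+\|\zeta^2\tilde u\|^2+Z^2+\delta^2\bigr).
\]
Altogether,
$\|\zeta^2u_x\|^2+\beta^2\mathcal N^2\le CZ^2+C_\beta(\delta^2+\delta\mathcal N^2)$.
For small $\delta$ this is \eqref{vir2}. \hfill$\square$

\section{Decay of the Perturbation}

We now assume (S) and prove that $Z\le C\delta$ uniformly in $T$. We use a Fourier
transform in time in place of a second virial identity, an idea used by Cuccagna and
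Maeda for other equations \cite{CM}. The constants are chosen in the order
$R_0,\Omega,L,\beta,\delta_0$. We write $\mathcal O$ for any quantity bounded by
$C_{L,\beta}(\delta+\delta Z)$, and we note that
$\int_{-T}^T\eta^2dt_0\le C(Z^2+\delta^2)$.

\subsection{Reduction to Three Unknowns}

Pass to the coordinates $(t,z)$, with dots denoting time derivatives at fixed $z$.
Equation \eqref{ueq} reads
$\partial_t(\dot u-2vu_z)+\dot vu_z-\gamma^{-2}u_{zz}+N=S$. Multiplying by $\gamma^2$,
we get for $z\ge-L$
\[
\ddot u-u_{zz}+V_Ku=\dot vH'+r_0+\dot r_1,\qquad
|r_0|+|r_1|\le C_L\delta([u]+\nu e^{-|z|/2}).
\]
Multiply $u$ and $\dot v$ by a smooth time cutoff that equals $1$ on $[-T,T]$ and
vanishes for $|t|\ge T+1$. Their Fourier transforms $\hat u(\omega,z)$ and
$\alpha(\omega)$ satisfy
\begin{equation}\label{ode}
-\hat u''+(V_K-\omega^2)\hat u=\alpha H'+r .
\end{equation}
The two unit intervals added by the cutoff are controlled by \eqref{orb}.

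The elementary inequality
$\int_0^\infty e^{-z/8}u^2\le C\int_0^1u^2+C\int_0^\infty e^{-z/8}u_z^2$ and
\eqref{vir2} give $\|e^{-z/16}u\|\le CZ+\mathcal O$. Thus the region $z\ge R_0$
contributes at most $Ce^{-R_0/16}Z+\mathcal O$ to the right side of \eqref{vir1}. On
$0\le z\le R_0$, the frequencies $|\omega|>\Omega$ contribute at most
$C_{R_0}\Omega^{-1}(Z+\delta)$. Fix $R_0$ and then $\Omega$ so that both can be
absorbed. From now on $\|\cdot\|_\Omega$ denotes the $L^2$ norm over
$|\omega|\le\Omega$, and also over $z\ge-L$ for functions of $z$. By \eqref{vir2} and
Lemma 1(a),
\begin{equation}\label{rsmall}
\|\zeta^2r\|_\Omega=\mathcal O .
\end{equation}

Let $\xi=(\hat u(0),\hat u'(0),\alpha)\in\mathbb C^3$, and let $\mathcal U$ be the
solution of \eqref{ode} with the same $\xi$ and with $r=0$. By variation of constants
and \eqref{rsmall}, $\sup_{-L\le z\le R_0}|\hat u-\mathcal U|$ has norm $\mathcal O$.
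We conclude that
\begin{equation}\label{Zxi}
Z\le C\|\xi\|_\Omega+\mathcal O .
\end{equation}

\subsection{Three Conditions}

Let $J(z,\omega)\sim e^{ikz}$ be the Jost solution of \eqref{stab} at $+\infty$, where
$k=\sqrt{\omega^2-1}$ for $|\omega|\ge1$ and $k=i\sqrt{1-\omega^2}$ otherwise. As
$V_K-1$ decays exponentially, $J$ and $J'$ are continuous in $\omega$ and are bounded
for $z\ge0$, $|\omega|\le\Omega$ \cite{DT}. Define three linear functionals of $\xi$:
\[
l_+=(\mathcal U'J-\mathcal UJ')(0)-\alpha\int_0^\infty H'J,\qquad
l_0=\langle\mathcal U,\chi\rangle,\qquad l_L=\frac{\mathcal U(-L)}{G(L)} .
\]

\head{They are small.} Since $\langle u,\chi\rangle=0$, we have
$\|l_0\|_\Omega=\mathcal O$. Lemma 1(b) and Plancherel's theorem give
$\|l_L\|_\Omega\le C\epsilon_LZ+\mathcal O$.

The Wronskian $\mathcal W=\hat u'J-\hat uJ'$ obeys $\mathcal W'=-(\alpha H'+r)J$, so
\[
l_+=\alpha\int_0^\infty(\zeta^3-1)H'J+\int_0^\infty\zeta^3rJ
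+3\beta\int_0^\infty\zeta^3\mathcal W .
\]
In the last term integrate $\hat uJ'$ by parts. Since $\int_0^\infty\zeta^2=1/(2\beta)$,
that term is at most
\[
C\beta|\hat u(0)|+C\sqrt\beta\,\bigl(\|\zeta^2\hat u'\|_{L^2(0,\infty)}
+\beta\|\zeta^2\hat u\|_{L^2(0,\infty)}\bigr).
\]
The first term is $O(\beta|\alpha|)$, and both $\alpha$ and $\hat u(0)$ have norm at
most $C(Z+\delta)$. With \eqref{vir2} and \eqref{rsmall}, we arrive at
\begin{equation}\label{lsmall}
\|l_+\|_\Omega+\|l_0\|_\Omega+\|l_L\|_\Omega\le C(\sqrt\beta+\epsilon_L)Z+\mathcal O .
\end{equation}

\head{They determine $\xi$.} The ratio $c(y)=\mathcal U(-y)/G(y)$ satisfies
\[
(G^2c')'=-G^2\bigl(\omega^2c+\alpha H'(-y)/G\bigr).
\]
Two integrations turn this into a Volterra equation with kernel
$G(y')^2\int_{y'}^yG^{-2}$. By \eqref{G} the kernel is at most $C/\rho(y')$, which is
integrable. Hence $l_L$ converges as $L\to\infty$ to a functional $l_-$, uniformly for
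$|\omega|\le\Omega$.

On the two-dimensional space of solutions with $\alpha=0$, the functional $l_-$ is
nonzero, as one sees by starting with $c=1$, $c'=0$ at large $y$. Its kernel there is
therefore spanned by the real solution that decays at $-\infty$. Now suppose that
$l_+=l_0=l_-=0$.

If $\omega\ne0$, then $\psi=\mathcal U+\alpha H'/\omega^2$ solves \eqref{stab}. The
condition $l_+=0$ says that $\psi$ is a multiple of $J$. The condition $l_-=0$ says
that it is a multiple of the real solution that decays at $-\infty$. For $|\omega|>1$
this forces $\psi=0$, because $J$ and $\bar J$ are independent. For $0<|\omega|\le1$
it forces $\psi=0$ by (S). Then $l_0=0$ gives $\alpha=0$ and $\mathcal U=0$.

If $\omega=0$, then $J$ is proportional to $H'$, and $l_+=0$ gives
$\mathcal U'H'-\mathcal UH''=\alpha\int_z^\infty H'^2$. The function $G(-z)$ has a
constant nonzero Wronskian with $H'$. By l'H\^opital's rule, $l_-$ is a nonzero
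multiple of $\alpha$. So $\alpha=0$ and $\mathcal U$ is a multiple of $H'$, and
$l_0=0$ gives $\mathcal U=0$.

Thus $(l_+,l_0,l_-)$ is an invertible $3\times3$ matrix, continuous on the compact
interval $|\omega|\le\Omega$. For all large $L$, with $C$ independent of $L$,
\begin{equation}\label{inv}
|\xi|\le C(|l_+|+|l_0|+|l_L|).
\end{equation}

\subsection{End of the Proof}

Equations \eqref{Zxi}, \eqref{lsmall} and \eqref{inv} give
\[
Z\le C(\sqrt\beta+\epsilon_L)Z+C_{L,\beta}(\delta+\delta Z).
\]
Choose $L$ large, then $\beta$ small, and then $\delta_0$ small. Since $Z$ is finite,
$Z\le C\delta$. Letting $T\to\infty$, we obtain
\begin{equation}\label{final}
\int_{-\infty}^\infty\int_0^\infty e^{-z/4}[u]^2\,dz\,dt\le C\delta^2 .
\end{equation}
It follows that $\int\dot v^2\le C\delta^2$, that $\eta^2$ is integrable, and that
$\eta(t_0)\to0$ as $t_0\to\pm\infty$.

Now fix any $R\ge1$. For large $|t_0|$, Lemma 1(a) applies with $L=R+2$ and with no
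further restriction on $\delta$. On the set $|t-t_0|\le1$, $|z|\le R+2$ it keeps
$\phi$ away from $0$, so $|N|\le C_R|u|$ there. The local energy inequality for
\eqref{ueq}, averaged over the initial time, then gives
\begin{align*}
\int_{|z|\le R}[u]^2(t_0)\,dz&\le C_R\int_{t_0-1}^{t_0+1}\int_{|z|\le R+2}[u]^2\\
&\le C_R\,\eta(t_0)^2+C_R\int_{t_0-1}^{t_0+1}\int_0^\infty e^{-z/4}[u]^2 .
\end{align*}
By \eqref{final}, the right side is integrable in $t_0$ and tends to zero. By
\eqref{vdot}, the left side controls $\dot v^2$ and $\Delta_R$. On bounded time
intervals $\Delta_R$ is bounded because the energy is. This proves (iii).
\hfill$\square$

\section{Comparison with Smooth Field Theories}

The closest earlier theorem is that of \cite{KMMV}. It treats $C^3$ potentials with
finite positive curvature at both minima, under a repulsivity condition, and it covers
the $\phi^6$ model and many higher order field theories. Reference \cite{CLY} allows
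one shape mode, subject to a Fermi golden rule, and reports independent work of
Kowalczyk and Martel on several modes.

The arguments of \cite{KMMV,CLY} expand the potential around both minima. At a smooth
minimum placed at $0$, the virial term $\phi V'-2V$ is $O(\phi^3)$. At the minimum
$\phi=0$ of \eqref{model} it equals $-\phi^2mm'$. This has the unfavourable sign, and
its ratio to $\phi^2$ diverges as the amplitude decreases. Lemma 1 replaces the virial
argument on that side. Our proof also needs only (S), with no repulsivity condition.

In one respect our conclusion is weaker. For smooth potentials the velocity is known
to converge \cite{KMMV,CLY}. We show that it stays $O(\delta)$ and that the
acceleration is square integrable and tends to zero, but we have not proved that the
velocity has a limit.

\section{Conclusions and Some Open Problems}

For all the iterated logarithmic potentials \eqref{model}, finite energy data in a
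kink sector have unique global solutions, and all $2^{n+1}-2$ kinks are orbitally
stable. Those without a shape mode or a threshold resonance are asymptotically stable
in the sense of part (iii) of the theorem. They include the super-super-exponential
kink of \cite{KS} and its analogues of every greater height.

Besides the convergence of the velocity, three questions remain. The first is whether
the shape mode of kink III is damped by radiation. The second concerns the kink $H_1$
of \cite{KKS}, for which $Q=0$ and there is a threshold resonance, so that part (iii)
does not apply. The third is the rate of decay for well localized data.

\end{document}
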